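\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\FA}{F_{\text{AdS}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\LARGE\bf $\FA$-maximization at strong coupling\\[0.3em] in $\mathcal N=2$ Super Yang-Mills}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
\begin{quote}
We solve the $\FA$-maximization problem of pure $\mathcal N=2$ $SU(2)$ super Yang-Mills theory in AdS$_4$ at strong coupling, on any bounded range of the $R$-symmetry mixing parameter $\delta$ and without truncating the instanton sum. We prove that $\FA(\delta)-\FA(0)\simeq -A\,(\Lambda L)^{5/2}e^{-8\Lambda L}\sin^2\pi\delta$, with $A>0$. For every integer $n\geq1$ and large enough $\Lambda L$ there is a Higgsed maximum at $\delta\simeq n+n/(8\Lambda L)$. It lies above the $SU(2)$-preserving maximum by an amount proportional to $n^2(\Lambda L)^{1/2}e^{-8\Lambda L}$. This establishes the conjectured infinite sequence of maxima, and shows that they converge to the integers instead of accumulating. The proof rests on writing the partition function as the overlap of two solutions of a heat equation.
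\end{quote}

\tableofcontents

\section{Introduction}

Placing a gauge theory in Anti-de Sitter space turns questions about its strongly coupled vacuum into questions about its boundary conditions \cite{CW,ABTY}. For pure $\mathcal N=2$ $SU(2)$ super Yang-Mills (SYM), this was made quantitative by Bason, Copetti, Di Pietro and Ji \cite{BCDJ}, see also \cite{Fthm}. They considered Dirichlet boundary conditions with a parameter $\delta$ that mixes the $R$-symmetry with the Cartan of $SU(2)$. They proposed that the AdS super-isometries are preserved at the local maxima of $\re\FA$, where $\FA=-\log Z$, and they computed $Z$ by localization:
\be\label{Z}
Z(\delta,\Lambda)=\Lambda^{-4\delta^2}\,\frac{2\delta}{\sin 2\pi\delta}\,G(1+2\delta)\,G(1-2\delta)\,Z_{\text{Nekrasov}}(-i\delta,\Lambda)\,.
\ee
Here the AdS radius is $L=1$, $G$ is the Barnes function, and the instanton sum \cite{Nek} has $\epsilon_1=\epsilon_2=1$. The same function arises on the hemisphere \cite{Gava,Ded}. A maximum at $\delta=0$ preserves $SU(2)$. A maximum at $\delta\neq0$ breaks it to $U(1)$, as the flat space solution \cite{SW} leads one to expect at large $\Lambda$.

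In \cite{BCDJ} the maximization was done numerically, with 16 instantons, for $\delta\lesssim2.5$ and $\Lambda\lesssim 2$. Two Higgsed maxima were found. The position and height of the first were fitted to $1.25\,\Lambda^{-0.16}$ and $1772\,e^{-8.56\Lambda}$. This led to two conjectures. The first is that infinitely many maxima appear and persist as $\Lambda\to\infty$. The second is that they drift towards the origin and condense into the Coulomb branch. No truncation of the instanton sum can decide either question.

Our main result is the $\delta$-dependence of the full function \eqref{Z} at strong coupling. There is a constant $w>0$ such that, as $\Lambda\to+\infty$,
\be\label{main}
\boxed{\;\partial_\delta\FA=w\,\Lambda^{3/2}e^{-8\Lambda}\big(1+O(\Lambda^{-1})\big)\Big[2\pi\delta\cos2\pi\delta-\big(8\Lambda-2\log\Lambda+O(1)\big)\sin2\pi\delta\Big]\;}
\ee
uniformly on bounded sets of complex $\delta$. Fix $R>0$ with $2R\notin\mathbb Z$. For $|\delta|\leq R$ and all sufficiently large $\Lambda$, we deduce the following.
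\begin{itemize}
\item $\FA$ has no singularities, and
\be\label{profile}
\FA(\delta)-\FA(0)=-\frac{8w}{\pi}\,\Lambda^{5/2}e^{-8\Lambda}\Big[\sin^2\pi\delta+O\Big(\frac{\log\Lambda}{\Lambda}\Big)\Big]\,.
\ee
\item There is exactly one local maximum for each integer $|n|<R$, and there are no others. It is nondegenerate and sits at
\be\label{position}
\delta_n^*=n+\frac{n}{8\Lambda-2\log\Lambda+O(1)}\,.
\ee
\item The Higgsed maxima lie above the $SU(2)$-preserving one, by
\be\label{height}
\FA(\delta_n^*)-\FA(0)=\frac{\pi w}{8}\,n^2\,\Lambda^{1/2}e^{-8\Lambda}\Big[1+O\Big(\frac{\log\Lambda}{\Lambda}\Big)\Big]\,.
\ee
\end{itemize}
So there is an infinite sequence of maxima, each persisting to $\Lambda=\infty$, as the first conjecture asserts. The drift to the origin behind the second conjecture does not take place, because each maximum stops at its own integer.

The effect \eqref{main} is smaller than every term of the $1/\Lambda$ expansion of $\FA$. To reach it, we write $Z$ as the overlap of two solutions of a heat equation in a cosine potential. A finite difference in $\delta$ removes the ground state of one of the two solutions exactly, and exposes the first excited state. We then determine the amplitude of that state, as a function of $\delta$, from its zeros.

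The algebraic ingredients are known. The heat equation is the non-stationary Toda equation of the surface defect partition function \cite{BE}. Our overlap formula is obtained by inverting the blowup relation with a defect, proposed in \cite{NekBlow,JN} and derived from the coset construction in \cite{BFT}. At $\epsilon_1=-\epsilon_2$, strong coupling is accessible through Painlev\'e III \cite{ILT}, and an expansion in powers of $\cos2\pi\delta$ is known for the dual partition function \cite{BGT}. For general $\epsilon_{1,2}$, formal strong coupling series were proposed in \cite{GMS,BST}. To our knowledge, the exponentially small $\delta$-dependence of the instanton sum at $\epsilon_1=\epsilon_2$ has not been obtained before.

We take \eqref{Z} and its interpretation from \cite{BCDJ}. What we prove are properties of that function. We do not evaluate $w$, and we do not estimate how large $\Lambda$ must be for a given $R$.

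In \textbf{section 2} we present the overlap formula. In \textbf{section 3} we take its strong coupling limit. In \textbf{section 4} we derive \eqref{main}--\eqref{height}, together with some exact statements at finite coupling. We end with open problems. Three appendices contain the proofs of the overlap formula and of the properties of the heat equation that we use.

\section{The AdS$_4$ partition function as an overlap}

In this section we embed \eqref{Z} in a one-parameter family and express it through solutions of a heat equation. The result is \eqref{overlap}.

\subsection{Unequal equivariant parameters}

Take $\epsilon_1=b$ and $\epsilon_2=1/b$, with $b$ in a small complex neighborhood of $1$, and let $Q=b+1/b$. The instanton sum $\cB_b(\delta,\Lambda)=\sum_{n\geq0}I_n(\delta)\Lambda^{4n}$ is the norm of the Gaiotto state \cite{Gaiotto,HJS}. This is the eigenvector of $L_1$ with eigenvalue $\pm\Lambda^2$, annihilated by $L_{n\geq2}$, in the Virasoro Verma module with
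\be
c=1+6Q^2\,,\qquad \Delta=Q^2/4-\delta^2\,.
\ee
For generic $b$ and $n\geq1$ one has the recursion \cite{Pog,HJS}
\be\label{rec}
I_n(\delta)=\sum_{\substack{r,s\geq1\\ rs\leq n}}\frac{A_{rs}}{\delta_{r,s}^2-\delta^2}\,I_{n-rs}(\delta_{r,-s})\,,\qquad \delta_{r,s}=\frac{rb+s/b}{2}\,,
\ee
with constants $A_{rs}(b)$ whose values we will not need. Define
\be\label{Zb}
Z_b(\delta,\Lambda)=\frac{2\,\Lambda^{-4\delta^2}\,\cB_b(\delta,\Lambda)}{\Gamma_b(Q+2\delta)\,\Gamma_b(Q-2\delta)}\,,
\ee
where $\Gamma_b=\Gamma_{1/b}$ is the double gamma function. Recall that $1/\Gamma_b(x)$ is entire of order two, with zeros at $x=-mb-n/b$ for integers $m,n\geq0$, and that
\be\label{Gammab}
\frac{\Gamma_b(x+b)\,\Gamma_b(x+1/b)}{\Gamma_b(x)\,\Gamma_b(x+Q)}=x\,,\qquad \Gamma_1(x)=\frac{(2\pi)^{(x-1)/2}}{G(x)}\,.
\ee
Thus $Z_1=Z$, $Z_b=Z_{1/b}$, and $Z_b$ is even in $\delta$. For real $b$ and real $|\delta|<Q/2$ the Verma module is unitary, so $Z_b>0$.

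The denominator of $I_n$ divides the Kac determinant, and by \eqref{rec} each factor $\delta\pm\delta_{r,s}$ occurs at most once. The double gamma functions cancel all these factors. Hence every term of the instanton expansion of $Z_b$ is jointly holomorphic in $(b,\delta)$.

\subsection{The heat equation}

For $\re\kappa>0$ and $\lambda>0$, consider
\be\label{heat}
\frac{\kappa}{4}\,\lambda\partial_\lambda\Psi=\partial_\theta^2\Psi+2\lambda^2\cos\theta\,\Psi\,.
\ee
We call $\Psi$ a Floquet solution with exponent $k\in\mathbb C$ if $\Psi(\theta+2\pi)=e^{2\pi ik}\Psi(\theta)$. One such solution is
\be\label{Psi}
\Psi_k^\kappa=\lambda^{-4k^2/\kappa}\sum_{m,n\geq0}c_{mn}\,\lambda^{2(m+n)}\,e^{i(k+m-n)\theta}\,,
\ee
where $c_{00}=1$, coefficients with a negative index vanish, and
\be\label{cmn}
d_{mn}\,c_{mn}=c_{m-1,n}+c_{m,n-1}\,,\qquad d_{mn}=\frac\kappa2(m+n)+(m-n)^2+2k(m-n)\,.
\ee

Since $\re d_{mn}\geq\frac12(m+n)\re\kappa-(\re k)^2$, a vertical strip of the $k$ plane contains finitely many zeros of the $d_{mn}$ with $m+n>0$. At a fixed distance from these zeros we have $|d_{mn}|\geq \varepsilon(m+n)$ uniformly in the strip, and therefore
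\be\label{series}
\sum_{m+n=N}|c_{mn}|\leq \frac{(2/\varepsilon)^N}{N!}\,.
\ee
So \eqref{Psi} converges for all $\lambda$ and is meromorphic in $k$. It satisfies $\Psi^\kappa_{-k}(\theta)=\Psi^\kappa_k(-\theta)$, and for real $\kappa$ also $\overline{\Psi^\kappa_k}=\Psi^\kappa_{-\bar k}$.

We will need the first pole. Let $\kappa$ be real and $k_*=\frac12+\frac\kappa4$. For $|\re k|\leq k_*$ and $j=|m-n|$ we have $\re d_{mn}\geq\frac\kappa2(m+n-j)+j(j-1)$. The only poles in this strip are thus simple poles at $k=\pm k_*$, coming from $d_{01}$ and $d_{10}$. Taking the residue of \eqref{cmn} gives
\be\label{residue}
\operatorname{Res}_{k=k_*}\Psi_k^\kappa=-\tfrac12\,\Psi^\kappa_{k_*-1}\,.
\ee

\subsection{The overlap formula}

From now on we set
\be
\kappa=\frac{1}{1+b^2}\,,\qquad \kappa'=1-\kappa\,,\qquad \Lambda=Q\lambda\,,
\ee
and we keep $\lambda$ real when $b$ is complex. Note that $\kappa\kappa'=Q^{-2}$. For $\sigma=\pm\frac14$ define
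\be
\langle\Psi,\Psi'\rangle_\sigma=\frac{\lambda^{1/4}}{2\pi}\int_{-\pi}^{\pi}d\theta\,e^{i\sigma\theta}\,\Psi\,\Psi'\,.
\ee
We show in appendix \ref{app:coset} that, whenever $k+k'+\sigma\in\mathbb Z$,
\be\label{overlap}
\langle\Psi_k^\kappa,\Psi_{k'}^{\kappa'}\rangle_\sigma=\gamma\,\lambda^{-4\delta^2}\,\cB_b(\delta,Q\lambda)\,,\qquad \delta=bk-k'/b\,,
\ee
with $\gamma$ independent of $\lambda$. The constant is read off from the lowest order in $\lambda$, using $k^2/\kappa+k'^2/\kappa'=(k+k')^2+\delta^2$. We need the cases
\be\label{gamma}
\gamma=\begin{cases}1\,,& k+k'=\pm\frac14\,,\\[0.3em]
c_{10}+c'_{10}=\dfrac{Q^2}{(b+2\delta)(1/b-2\delta)}\,,& k+k'=-\frac34\,.\end{cases}
\ee

As a check, take $b=1$, $k=\frac18+\frac\delta2$ and $k'=\frac18-\frac\delta2$. By \eqref{cmn}, the coefficient of $\lambda^4$ in the overlap is $8/(1-\delta^2)$, and at $\delta=0$ that of $\lambda^8$ is $704/27$. With $\Lambda=2\lambda$ these give $I_1=\frac{1}{2(1-\delta^2)}$ and $I_2(0)=\frac{11}{108}$, in agreement with \cite{BCDJ}.

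By \eqref{series} and \eqref{overlap}, the expansion of $Z_b$ converges uniformly on circles in the $\delta$ plane that avoid the poles of the two solutions. By the maximum principle it converges inside them too. So $Z_b$ is entire in $\delta$ and holomorphic in $b$. In particular, the spurious singularities seen in the truncations of \cite{BCDJ} cancel to all orders. We will use this passage from a circle to a disc repeatedly. The neighborhood of $b=1$ may depend on the radius of the circle.

\section{The strong coupling limit}

In this section we study the finite difference
\be
W(b,\delta)=Z_b(\delta+b/2,\Lambda)-Z_b(\delta-b/2,\Lambda)\,.
\ee
The result, from which section \ref{sec:max} starts, is
\be\label{W}
W(b,\delta)=w(b)\,Z_b(0,\Lambda)\,\Lambda^{\frac12+b^2}e^{-8b\Lambda}\,\sin(2\pi b\delta)\,\big[1+\rho(b,\delta,\lambda)\big]\,.
\ee
Here $w(b)$ is holomorphic and $w(1)>0$. The remainder $\rho$ is holomorphic in $(b,\delta)$, and it is $O(1/\lambda)$ uniformly for bounded $\delta$ and complex $b$ near $1$.

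\subsection{Modes of the potential well}\label{sec:modes}

At large $\lambda$ the solutions of \eqref{heat} concentrate near $\theta\in2\pi\mathbb Z$. With $x=\sqrt\lambda\,\theta$ and $\Psi=e^{4\lambda^2/\kappa}f(x,\lambda)$, the equation becomes
\be
\frac\kappa4\Big(\partial_\lambda+\frac{x}{2\lambda}\partial_x\Big)f=\Big(\partial_x^2-x^2+\frac{x^4}{12\lambda}-\dots\Big)f\,.
\ee
Each oscillator level $j$ gives a formal solution of \eqref{heat},
\be\label{Uj}
\begin{gathered}
U_j=N_j(\lambda)\,\lambda^{1/4}e^{-x^2/2}\Big(P_j(x)+\sum_{r\geq1}\lambda^{-r}P_{j,r}(x)\Big)\,,\\
N_j=\lambda^{\frac{2j^2+2j+1}{4\kappa}}\,e^{\frac4\kappa\left(\lambda^2-(2j+1)\lambda\right)}\,.
\end{gathered}
\ee
Here $P_j$ is the monic Hermite polynomial, and the $P_{j,r}$ are polynomials of the same parity. The power of $\lambda$ follows from the solvability condition at order $1/\lambda$, with the oscillator averages $\langle x\partial_x\rangle=-\frac12$ and $\langle x^4\rangle=\frac34(2j^2+2j+1)$. The condition at order $\lambda^{-r-1}$ fixes the multiple of $P_j$ in $P_{j,r}$.

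For a given exponent $k$, let $X_j$ be the space of Floquet solutions whose $L^2$ norm on $[-\pi,\pi]$ is $O(|N_j|)$. The following properties hold for $j=0,1,2$. The first two are proved in appendix \ref{app:modes}, and the third in appendix \ref{app:zeros}.
\begin{enumerate}
\item[(P1)] \textbf{Asymptotics.} Every $\Psi\in X_j$ has an asymptotic expansion $\Psi\sim\ell_j(\Psi)\,U_j$ on $[-\pi,\pi]$, with $\ell_j$ a linear functional. The expansion holds to all orders in $1/\lambda$ relative to $|N_j|$, and it can be differentiated. Every Floquet solution lies in $X_0$, and $X_1=\ker\ell_0$, $X_2=\ker\ell_1$.
\item[(P2)] \textbf{Uniformity.} For a family in $X_j$ that is holomorphic in $(k,\kappa)$, the expansion is locally uniform and $\ell_j$ is holomorphic. With $T=T_0(1+|k|)$ and constants $T_0,K$ independent of $k$,
\be\label{ellbound}
|\ell_j(\Psi)|\leq K e^{\pi|k|}\,\|\Psi(\cdot,T)\|/|N_j(T)|\,.
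\ee
\item[(P3)] \textbf{Oscillation.} Let $\kappa$ be real, and let $\Psi\in X_j$ be defined for all $\lambda>0$. Suppose that at some $\lambda_0$ one of the following holds:
\begin{enumerate}
\item[(a)] $\Psi$ and $\partial_\theta\arg\Psi$ vanish nowhere, and $\arg\Psi$ changes by $\pm\pi d$ over a period, with $d>0$;
\item[(b)] $\Psi$ is real and has exactly $d$ zeros per period, all simple.
\end{enumerate}
Then $d\geq j$.
\end{enumerate}
We say that a function has \emph{finite order} in a vertical strip if the logarithm of its modulus is bounded above by a polynomial in the imaginary part of its argument.

\subsection{The ground state and the one-loop determinant}

Let $C(k)=\ell_0(\Psi_k^\kappa)$, and let $\tilde C(k)$ be the same quantity for $\kappa'$. These are even meromorphic functions. Take $b$ real for now. In the strip $|\re k|<\frac12$, both are holomorphic and have finite order, by \eqref{series} and \eqref{ellbound}.

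They also have no zeros in that strip. At small $\lambda$, $\Psi^\kappa_k$ is close to a multiple of $e^{ik\theta}$. It satisfies (a) with $d=2|\re k|<1$ if $\re k\neq0$, and (b) with $d=0$ if $\re k=0$. By (P3) it cannot lie in $X_1$.

Now insert (P1) in \eqref{overlap}. For either $\sigma$, the overlap of the two ground states is $Z_\infty(1+O(1/\lambda))$, with
\be
Z_\infty=\frac{1}{2\sqrt\pi}\,\lambda^{(1+Q^2)/4}\,e^{4Q^2(\lambda^2-\lambda)}\,.
\ee
Hence $Z_b/Z_\infty$ converges on circles, and so on discs, to an even entire function $h(\delta)$, and
\be\label{h}
h(\delta)=\gamma^{-1}D(\delta)\,C(k)\,\tilde C(k')\,,\qquad D(\delta)=\frac{2\,Q^{-4\delta^2}}{\Gamma_b(Q+2\delta)\,\Gamma_b(Q-2\delta)}\,.
\ee
We claim that $h$ is a nonzero constant.

\paragraph{A functional equation.} Take $k+k'=-\frac14$. The four pairs $(k,k')$, $(k+\frac12,k')$, $(k,k'-\frac12)$ and $(k+\frac12,k'-\frac12)$ correspond to $\delta$, $\delta+\frac b2$, $\delta+\frac1{2b}$ and $\delta+\frac Q2$. By \eqref{gamma}, only the third has $\gamma\neq1$, namely $\gamma=-Q^2/[2\delta(Q+2\delta)]$. On the other hand, \eqref{Gammab} gives
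\be
\frac{D(\delta)\,D(\delta+\frac Q2)}{D(\delta+\frac b2)\,D(\delta+\frac1{2b})}=-\frac{2\delta\,(Q+2\delta)}{Q^2}\,.
\ee
In the same ratio for $h$, the factors $C$ and $\tilde C$ drop out, and the one-loop factor cancels $\gamma$. We obtain
\be\label{feq}
h(\delta)\,h(\delta+\tfrac Q2)=h(\delta+\tfrac b2)\,h(\delta+\tfrac1{2b})\,.
\ee

\paragraph{Its solution.} For $k+k'=\frac14$ we have $k=\frac\kappa4+\frac\delta Q$ and $k'=\frac{\kappa'}4-\frac\delta Q$. By \eqref{h}, $h$ has finite order and no zeros in a strip slightly wider than $|\re\delta|\leq Q/4$. Equation \eqref{feq} then excludes zeros in the whole plane. Write $h=h(0)e^{g}$, with $g$ entire, even and real on the real axis. The combination
\be\label{second}
g(\delta+\tfrac Q2)-g(\delta+\tfrac b2)-g(\delta+\tfrac1{2b})+g(\delta)
\ee
lies in $2\pi i\mathbb Z$ and is real for real $\delta$, so it vanishes. Equivalently, the average
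\be
\int_{-b/4}^{b/4}ds\int_{-1/(4b)}^{1/(4b)}dt\;g(\delta+s+t)
\ee
is a linear function of $\delta$.

In the wider strip, $\re g$ is polynomially bounded above, and this positive average of it is polynomially bounded below. Hence the integral of $|\re g|$ across a strip of intermediate width is polynomially bounded. Since $\re g$ is harmonic, $g'$ is polynomially bounded for $|\re\delta|\leq Q/4$.

A periodic entire function that is polynomially bounded in a period strip is constant. This applies to $g'(\delta+\frac b4)-g'(\delta-\frac b4)$, which has period $\frac1{2b}$. Then $g'$ is a linear function plus a function of period $\frac b2$, and the latter is again constant. So $g$ is an even quadratic polynomial. The vanishing of \eqref{second} forces $g=0$.

\medskip
Thus $h=h_b$ is a nonzero constant, and by analyticity this extends to complex $b$ near $1$. Introduce the normalized solutions $\hat\Psi^\kappa_k=\Psi^\kappa_k/C(k)$ and $\hat\Psi^{\kappa'}_k=\Psi^{\kappa'}_k/\tilde C(k)$. In terms of them, the overlap formula gives the full partition function:
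\be\label{full}
Z_b(bk-k'/b,\Lambda)=h_b\,\langle\hat\Psi^\kappa_k,\hat\Psi^{\kappa'}_{k'}\rangle_{-1/4}\,,\qquad k+k'=\tfrac14\ \text{or}\ -\tfrac34\,.
\ee

There is one more consequence. For irrational $b^2$, the recursion \eqref{rec} shows that $Z_b(\delta_{r,s},\Lambda)$ is a $\Lambda$-independent multiple of $Z_b(\delta_{r,-s},\Lambda)$. The limit $\lambda\to\infty$ shows that the two are equal. This is the known partial Weyl symmetry of the full partition function \cite{SB}. Taking $r=1$ and using that $Z_b$ is even, we find for all $b$ near $1$ and all $\lambda$ that
\be\label{nodes}
W\big(b,\tfrac{s}{2b}\big)=0\,,\qquad s\in\mathbb Z\,.
\ee

\subsection{The first excited state}

Let $\zeta=\delta/Q-\kappa/4$. By \eqref{full},
\be
W(b,\delta)=h_b\,\langle\Phi_\zeta,\hat\Psi^{\kappa'}_{-\zeta-1/4}\rangle_{-1/4}\,,\qquad \Phi_\zeta=\hat\Psi^\kappa_{\zeta+1/2}-\hat\Psi^\kappa_{\zeta-1/2}\,.
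\ee
The two terms of $\Phi_\zeta$ have the same Floquet multiplier, and both have $\ell_0=1$. Hence $\Phi_\zeta\in X_1$. Call its amplitude $\alpha(\zeta)=\ell_1(\Phi_\zeta)$.

Since $U_1$ is odd and $U_0$ is even, only the odd part of $e^{-i\theta/4}$ contributes to their overlap. Relative to the ground states, the Gaussian integral gives a factor $-i/(8\sqrt\lambda)$. Also $N_1/N_0=\lambda^{1+b^2}e^{-8b\Lambda}$. Therefore
\be\label{Walpha}
\frac{W(b,\delta)}{Z_b(0,\Lambda)}=-\frac i8\,\lambda^{\frac12+b^2}e^{-8b\Lambda}\big[\alpha(\zeta)+O(1/\lambda)\big]\,.
\ee
This holds on circles that avoid the poles of the normalized solutions, and then on discs. In particular $\alpha$ is entire. We now show that
\be\label{alpha}
\alpha(\zeta)=\alpha(0)\cos\frac{2\pi\zeta}{\kappa}=\alpha(0)\sin2\pi b\delta\,,
\ee
with $-i\alpha(0)>0$ for real $b$. By analyticity it is enough to treat real $b$.

\paragraph{Periodicity.} We have $\Phi_{-\zeta}(\theta)=-\Phi_\zeta(-\theta)$, so $\alpha$ is even in $\zeta$. Since $W$ is odd in $\delta$, $\alpha$ is odd about $\zeta=-\kappa/4$. Together these give $\alpha(\zeta+\kappa/2)=-\alpha(\zeta)$ and $\alpha(\pm\kappa/4)=0$. Hence $\alpha(\zeta)/\cos(2\pi\zeta/\kappa)$ is entire and even, with period $\kappa/2$. We only need to study it for $0\leq\re\zeta\leq\kappa/4$, where both exponents $k=\zeta\pm\frac12$ satisfy $|\re k|\leq k_*$.

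\paragraph{Growth.} For $0\leq\re k\leq k_*$, equation \eqref{h} expresses $1/C(k)$ as $D\,\tilde C(\frac14-k)/h_b$, and $|\re(\frac14-k)|<\frac12$. So $1/C$ is holomorphic and has finite order for $|\re k|\leq k_*$. By \eqref{series} and \eqref{ellbound}, $\alpha$ has finite order in our strip.

\paragraph{Zeros.} For $|\re k|\leq k_*$, the function $1/C$ can vanish only at the poles $\pm k_*$. It has simple zeros there, by \eqref{residue} and $C(k_*-1)\neq0$. We apply (P3) at small $\lambda_0$ in three cases.
\begin{itemize}
\item If $\re\zeta>0$ and $\zeta\neq\kappa/4$, the term $e^{i(\zeta+1/2)\theta}$ dominates $\Phi_\zeta$ as $\lambda\to0$. Then (a) holds with $d=1+2\re\zeta<2$.
\item If $\re\zeta=0$, then $\Phi_\zeta=2i\im\hat\Psi^\kappa_{\zeta+1/2}$. The argument of $\hat\Psi^\kappa_{\zeta+1/2}$ has positive derivative and increases by $\pi$ per period. So $-i\Phi_\zeta$ satisfies (b) with $d=1$.
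\item At $\zeta=\kappa/4$, equation \eqref{residue} gives $\hat\Psi^\kappa_{k_*}=\hat\Psi^\kappa_{k_*-1}$, so $\Phi_{\kappa/4}=0$. The limit of $\Phi_\zeta/(\zeta-\kappa/4)$ is a Floquet solution in $X_1$ with amplitude $\alpha'(\kappa/4)$. Since the zero of $1/C$ is simple, its leading term is a nonzero multiple of $\lambda^{-4k_*^2/\kappa}e^{ik_*\theta}$, with relative corrections $O(\lambda^2\log\lambda)$. Then (a) holds with $d=2k_*<2$.
\end{itemize}
In each case the solution cannot lie in $X_2$, so its amplitude is nonzero. Thus $\alpha(\zeta)/\cos(2\pi\zeta/\kappa)$ is an entire function of finite order without zeros. By Hadamard's theorem it is the exponential of a polynomial. Being even and periodic, it is constant.

\paragraph{Sign.} We have $\Phi_0=2i\im\Psi^\kappa_{1/2}/C(\frac12)$. All the $c_{mn}$ are positive at $k=\frac12$, so $\Psi^\kappa_{1/2}>0$ at $\theta=0$, and the nonzero number $C(\frac12)$ is positive. The real solution $\im\Psi^\kappa_{1/2}$ vanishes at $\theta=0$ and $2\pi$. For small $\lambda$ it is close to a positive multiple of $\sin(\theta/2)$, so it is positive in between. By the maximum principle it stays positive for all $\lambda$. Comparing with $U_1$ gives $-i\alpha(0)>0$.

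\medskip
Equations \eqref{Walpha} and \eqref{alpha} give \eqref{W}, with $w(b)=-\frac i8\alpha(0)\,Q^{-1/2-b^2}$. The bound $\rho=O(1/\lambda)$ holds at first on circles that avoid the zeros of $\sin2\pi b\delta$. By \eqref{nodes}, $\rho$ is holomorphic at these zeros, so the bound holds on discs.

\section{Higgsed boundary conditions in pure $SU(2)$ SYM}\label{sec:max}

We now return to $b=1$. The finite difference $W$ by itself misses the periodic part of $Z$, but its derivative in $b$ recovers it. Both $Z_b$ and $\Lambda=Q\lambda$ are invariant under $b\to1/b$, so their first derivatives in $b$ vanish at $b=1$. Writing $Z'=\partial_\delta Z$, we find at $b=1$
\be\label{dW}
\partial_bW=\tfrac12\big[Z'(\delta+\tfrac12)+Z'(\delta-\tfrac12)\big]\,,\qquad \partial_\delta W=Z'(\delta+\tfrac12)-Z'(\delta-\tfrac12)\,,
\ee
and hence the exact relation
\be\label{Zprime}
Z'(\delta+\tfrac12)=\big(\partial_b+\tfrac12\partial_\delta\big)W\,\big|_{b=1}\,.
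\ee

\subsection{The maxima at strong coupling}

Insert \eqref{W} in \eqref{Zprime}. By Cauchy's estimates, the derivatives of $\rho$ are $O(1/\Lambda)$. After shifting $\delta\to\delta-\frac12$ and setting $w=w(1)$, we get
\be
\frac{Z'(\delta)}{Z(0)}=w\,\Lambda^{3/2}e^{-8\Lambda}\big(1+O(\Lambda^{-1})\big)\Big[\big(8\Lambda-2\log\Lambda+O(1)\big)\sin2\pi\delta-2\pi\delta\cos2\pi\delta\Big]\,.
\ee
Integration gives $Z(\delta)/Z(0)=1+O(\Lambda^{5/2}e^{-8\Lambda})$. So $Z$ has no zeros in $|\delta|\leq R$ at large $\Lambda$, and $\partial_\delta\FA=-Z'/Z$ obeys \eqref{main}. Integrating \eqref{main} gives \eqref{profile}.

The function $\Lambda^{-5/2}e^{8\Lambda}\partial_\delta\FA$ converges to $-8w\sin2\pi\delta$ uniformly on the disc. By Hurwitz's theorem, $\FA$ has exactly one critical point near each point of $\frac12\mathbb Z$ in the disc, and no others. These critical points are nondegenerate, and they are real by conjugation symmetry. Those near the integers are maxima and the rest are minima. By \eqref{main} they solve
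\be
\tan2\pi\delta=\frac{2\pi\delta}{8\Lambda-2\log\Lambda+O(1)}\,,
\ee
which gives \eqref{position}.

The heights are smaller than the error in \eqref{profile}, so they need an exact input. At $b=1$, equation \eqref{nodes} gives $\FA(n)=\FA(0)$. Between $n$ and $\delta^*_n$, the square bracket in \eqref{main} equals $2\pi[n-8\Lambda(\delta-n)]+O(\log\Lambda/\Lambda)$. Integrating over this short interval gives \eqref{height}.

\subsection{Exact relations at finite coupling}

Part of this structure is present at every coupling. Differentiate \eqref{nodes} in $b$ and use \eqref{dW}. The result is $(s-1)Z'(\frac{s+1}2)=(s+1)Z'(\frac{s-1}2)$. Together with \eqref{nodes} itself, this gives, for all $\Lambda>0$ and $n\in\mathbb Z$,
\be\label{exact}
\begin{aligned}
Z(n)&=Z(0)>0\,, &\qquad Z'(n)&=n\,Z'(1)\,,\\
Z(n+\tfrac12)&=Z(\tfrac12)>0\,, &\qquad Z'(n+\tfrac12)&=(2n+1)\,Z'(\tfrac12)\,.
\end{aligned}
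\ee

The slope $Z'(1)$ is analytic in $\Lambda$. It is negative at large $\Lambda$ by \eqref{main}, and at small $\Lambda$ it behaves as $-\frac4\pi\Lambda^{-4}$ by \eqref{Z}. So it vanishes for at most finitely many values of $\Lambda$. At any other value, and for each $n\geq1$, $Z$ has equal values and slopes of equal sign at the two ends of $[n,n+1]$. It must therefore drop below $Z(0)$ inside the interval.

We obtain an alternative that holds for all $n\geq1$ at once: \emph{the interval $(n,n+1)$ contains either a singularity of $\FA$, or a smooth local maximum higher than the value at the origin.} This explains why, in the numerics of \cite{BCDJ}, the disappearance of singularities leaves behind a maximum that exceeds the $SU(2)$-preserving one.

\subsection{The flat space limit}

In our variables, the AdS Matone relation of \cite{BCDJ} gives the Coulomb branch parameter as $u=\frac18\Lambda\partial_\Lambda\log Z$. From \eqref{full} and (P1) we find $u=\Lambda^2-\Lambda+O(1)$, uniformly for bounded $\delta$. Thus $u/\Lambda^2\to1$ along every maximum $\delta^*_n$ with fixed $n$. These maxima all approach the monopole point, and do not sweep out the Coulomb branch. The same point was found to dominate the $S^4$ partition function in \cite{Russo}. The leading behavior $\log Z\simeq4\Lambda^2$ also agrees with the large-volume limit of the instanton sum evaluated in \cite{HU}.

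Restoring $L$, we can summarize the section in two statements:
\begin{enumerate}
\item The number of Higgsed maxima grows without bound as $\Lambda L\to\infty$. They are labelled by integers, and each one is present at all sufficiently large $\Lambda L$.
\item Their spacing in $\delta$ tends to $1$. The free energy becomes flat because the barriers between them decay as $(\Lambda L)^{5/2}e^{-8\Lambda L}$.
\end{enumerate}

\section{Conclusions}

We have determined the strong coupling behavior of $\FA$ for pure $SU(2)$ SYM on bounded ranges of $\delta$, and classified its maxima there. Several questions remain open.
\begin{itemize}
\item \textbf{The constant $w$:} A formal WKB matching between adjacent wells suggests $w=512\sqrt\pi$. We have not proved this, and nothing above depends on it.
\item \textbf{Large labels:} In the dimensionful variable $a=-i\delta/L$, the maxima are spaced by $1/L$. Keeping $a$ fixed as $L\to\infty$ requires $n\sim\Lambda L$, which our estimates do not cover. Other points of the Coulomb branch could only arise from maxima whose position $\delta$ diverges with $\Lambda L$.
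\item \textbf{Thresholds:} Explicit constants in appendix \ref{app:modes} would bound the coupling at which the $n$-th maximum appears. They would be a first step towards connecting the branches \eqref{position} rigorously to the numerical ones of \cite{BCDJ}.
\item \textbf{Selection among the maxima:} The heights \eqref{height} increase with $n$. Choosing the largest local maximum therefore cannot select a fixed $n$ at arbitrarily strong coupling. It would be interesting to interpret the differences \eqref{height} in terms of boundary RG flows \cite{Fthm}.
\end{itemize}

\appendix

\section{The overlap formula from the coset construction}\label{app:coset}

In this appendix we derive \eqref{overlap}. We work with formal series and generic parameters. This is enough, because the coefficients are rational in $\kappa$ and $k$.

Let $M(\kappa,k)$ be the Verma module of $\widehat{\mathfrak{sl}}_2$, with generators $e_n,h_n,f_n$, at level $-\kappa-2$ and with highest weight $h_0=\mu=-2k-\frac\kappa2-1$. Its completion contains a unique Whittaker vector $\omega=\sum\omega_{mn}$ that starts with the highest weight vector and obeys $e_0\omega=f_1\omega=\omega$. The other raising generators are commutators, so they annihilate it. The component $\omega_{mn}$ has $h_0=\mu-2(m-n)$ and $L_0$-degree $n$.

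Evaluate the Sugawara relation
\be
-\kappa L_0=\tfrac14h_0(h_0+2)+f_0e_0+\sum_{p\geq1}\big(e_{-p}f_p+f_{-p}e_p+\tfrac12h_{-p}h_p\big)
\ee
on $\omega_{mn}$ with the Shapovalov form. It shows that $(-1)^{m+n}(\omega_{mn},\omega_{mn})$ obeys \eqref{cmn}. Hence, up to a constant factor,
\be\label{norm}
\big(\omega,\lambda^{4L_0-h_0}e^{-i(\theta+\pi)h_0/2}\,\omega\big)\propto\lambda^{1+\frac\kappa4+\frac1\kappa}\,e^{i(\kappa+2)\theta/4}\,\Psi_k^\kappa\,.
\ee
The Sugawara construction also gives $L_1\omega=-\omega/\kappa$ and $L_2\omega=0$.

Let $\mathcal L_\iota$, with $\iota=0,1$, be the integrable modules of level one. Their highest weight vectors $v_\iota$ have $h_0=4L_0=\iota$. The coset decomposition \cite{GKO}, in the form for generic Verma modules used in \cite{BFT}, is
\be
\mathcal L_\iota\otimes M(\kappa,k)=\bigoplus_{l\in\mathbb Z+\iota/2}M(-\kappa',k_l)\otimes V_l\,,\qquad k_l=k+\tfrac14-l\,.
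\ee
The first factor is a module of highest weight $\mu+2l$ for the diagonal algebra. The second is a Verma module of the coset Virasoro algebra, with $c=1+6Q^2$. The highest weight vector of the $l$-th summand has total $L_0$ equal to that of $\omega_{00}$ plus $l^2$. This gives $V_l$ the dimension $Q^2/4-\delta_l^2$, with $\delta_l=bk+k_l/b$.

The vector $v_\iota\otimes\omega$ is a Whittaker vector for the diagonal algebra. On it, the coset generator $L_2$ vanishes, and the coset generator $L_1$ acts as $-1/\kappa-1/\kappa'=-Q^2$. Its component in each summand is therefore a multiple of the product of a Whittaker vector and a Gaiotto state. Different summands are orthogonal. Computing the graded norm \eqref{norm} on both sides gives the blowup relation \cite{NekBlow,JN,BFT}
\be\label{blowup}
\lambda^{1/4}e^{i\sigma\theta}\,\Psi_k^\kappa=\sum_l\gamma_l\,\Psi_{k_l}^{-\kappa'}\,\lambda^{-4\delta_l^2}\,\cB_b(\delta_l,Q\lambda)\,,\qquad\sigma=\tfrac14-\tfrac\iota2\,.
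\ee
The $\gamma_l$ are constants, and finitely many $l$ contribute at each order in $\lambda$.

It remains to invert this relation. The equations \eqref{heat} with parameters $\kappa'$ and $-\kappa'$ are adjoint to each other. So for $k_l+k'\in\mathbb Z$, the integral $\frac1{2\pi}\int_{-\pi}^\pi d\theta\,\Psi_{k_l}^{-\kappa'}\Psi_{k'}^{\kappa'}$ is independent of $\lambda$. It is also a power series multiplied by $\lambda^{4(k_l^2-k'^2)/\kappa'}$. For generic parameters it therefore equals $1$ if $k_l=-k'$, and vanishes otherwise. Integrating \eqref{blowup} against $\Psi_{k'}^{\kappa'}$ gives \eqref{overlap}.

\section{Estimates for the heat equation}\label{app:modes}

In this appendix we prove (P1) and (P2), by the usual dichotomy argument for slowly varying linear evolution equations. The parameter $\kappa$ lies in a small disc around $\frac12$, and $\beta=4/\kappa$. The letter $K$ denotes constants independent of $k$.

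\subsection{Two differential inequalities}

Choose a smooth nondecreasing function $\chi$ with $\chi=0$ on $[-2,2]$, $\chi(\pm\pi)=\pm\pi$ and $\chi(\theta+2\pi)=\chi(\theta)+2\pi$. Write $\Psi=e^{ik\chi}\psi$. Then $\psi$ is periodic and
\be
\partial_\lambda\psi=\beta\,(2\lambda-H_k)\,\psi\,,\qquad H_k=\lambda^{-1}(-i\partial_\theta+k\chi')^2+2\lambda(1-\cos\theta)\,.
\ee
The potential is of order $\lambda$ on the support of $\chi'$. Hence, for $\lambda\geq|k|$,
\be
|(\psi,(H_k-H_0)\psi)|\leq K\,\frac{|k|}{\lambda}\,(\psi,H_0\psi)\,,
\ee
where $(\cdot,\cdot)$ is now the $L^2$ product. The four lowest eigenvalues of the Mathieu operator $H_0$ tend to $1,3,5,7$, and their eigenfunctions tend to those of the oscillator \cite{Simon}.

Fix an integer $M\geq2$. Truncate the series $U_j$ and cut it off smoothly inside $|\theta|<2$, so that it solves the equation with an error of norm $O(\lambda^{-M}|N_j|)$. The same construction with $\kappa\to-\kappa$ gives an approximate solution $\tilde U_j$ of the transposed equation, with norm of order $1/|N_j|$. Normalize it by $\int\tilde U_jU_j\to1$, and set $y_j=\int\tilde U_j\psi\,d\theta$. For $\lambda\geq T=T_0(1+|k|)$ with $T_0$ large, we have
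\begin{align}
|\partial_\lambda y_j|&\leq K\lambda^{-M}\,\|\psi\|/|N_j|\,,\qquad j=0,1,2\,,\label{ineqA}\\
\tfrac12\partial_\lambda\|\psi\|^2&\leq(2\lambda-6)\re\beta\;\|\psi\|^2+K\sum_{j\leq2}|N_jy_j|^2\,.\label{ineqB}
\end{align}
The first inequality follows from the transposed equation. The second holds because $H_0\geq7-o(1)$ on the complement of its three lowest eigenfunctions, and these are approximated by multiples of $N_j\tilde U_j$.

\subsection{The amplitudes}

Let $j\leq2$. If $j\geq1$, assume that the solution lies in $X_{j-1}$ and that $y_i\to0$ for $i<j$. We claim that
\be\label{apriori}
\|\psi(\lambda)\|\leq Km_0\,|N_j(\lambda)|\quad\text{for }\lambda\geq T\,,\qquad m_0=\|\psi(T)\|/|N_j(T)|\,.
\ee

For $S>T$, let $N^S$ equal $|N_j|$ on $[T,S]$, and extend it continuously beyond $S$ as a multiple of $|N_{j-1}|$. For $j=0$, work only on $[T,S]$. Then $m=\sup\|\psi\|/N^S$ is finite. The ratio $N^S/|N_i|$ is nonincreasing for $i<j$ and nondecreasing for $i\geq j$. Integrate \eqref{ineqA} from $\infty$ in the first case and from $T$ in the second. In both cases,
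\be
|N_iy_i|\leq K\,(m_0+m/T)\,N^S\,,
\ee
and the term $m_0$ is absent for $i<j$. The logarithmic derivative of $N^S$ is at least $(2\lambda-5)\re\beta-O(1/\lambda)$. Gronwall's inequality applied to \eqref{ineqB} then gives $m\leq K(m_0+m/T)$. For large $T_0$ the last term can be absorbed, and $S\to\infty$ proves \eqref{apriori}.

For a solution in $X_j$, the limit $\ell_j=\lim y_j$ exists by \eqref{ineqA}, and
\be\label{ellconv}
|\ell_j-y_j(\lambda)|\leq Km_0\,\lambda^{1-M}\,.
\ee
This gives \eqref{ellbound} and the holomorphy of $\ell_j$. The bound \eqref{apriori} says that every solution lies in $X_0$, and that $\ker\ell_{j-1}=X_j$.

The remainder $r=\psi-\ell_jU_j$ has norm $O(m_0|N_j|)$, and it solves the equation with a source of norm $O(m_0\lambda^{-M}|N_j|)$. Its components $y_i$ tend to zero for $i\leq j$. Integrate \eqref{ineqA} from $\infty$ for these and from $T$ for the others, and then use \eqref{ineqB}, in both cases with the source included. The result is $\|r\|=O(m_0\lambda^{1-M}|N_j|)$, locally uniformly in $k$. Interior parabolic estimates give pointwise bounds on $r$ and its derivatives, at the cost of a fixed power of $\lambda$ for each derivative. Since $M$ is arbitrary, (P1) and (P2) follow.

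\subsection{Solutions with nonzero amplitude}\label{app:exist}

We will also need the following fact. For every $k$ and every $\lambda_0>0$, some solution defined for $\lambda\geq\lambda_0$ lies in $X_j$ and has $\ell_j\neq0$.

Take $T>\lambda_0$ large. Among the data at time $T$, the space $X_j$ is closed and has codimension at most $j$. So it contains a nonzero combination $\psi(T)$ of $U_0,\dots,U_j$. For this solution $|N_iy_i(T)|\leq K\|\psi(T)\|/T$ when $i<j$. Hence $|y_j(T)|\geq m_0/K$, and \eqref{ellconv} gives $\ell_j\neq0$.

Solutions of \eqref{heat} and of its adjoint are analytic in $\lambda$ after their initial time \cite{Henry}. The adjoint propagator is therefore injective, and the propagator from $\lambda_0$ to $T$ has dense range. A dense subspace meets a closed subspace of finite codimension in a dense subset. Since $\ell_j$ is continuous on $X_j$, the claim follows.

\section{Counting zeros}\label{app:zeros}

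In this appendix we prove (P3), using Sturm's principle that a heat equation cannot create sign changes (see e.g.\ \cite{Matano}). We use it in the following form. For a real solution on a rectangle, the number of sign changes on the final-time side is at most the number along the other three sides. Indeed, by the maximum principle each component of the positive or negative set reaches those three sides, and paths in different components cannot cross.

Conditions (a) and (b) are stable under small $C^1$ perturbations with the same Floquet multiplier, taken real in case (b). Appendix \ref{app:exist} provides a solution in $X_j$ with nonzero amplitude, defined for $\lambda\geq\lambda_0/2$. In case (b) the multiplier is real, so we may take its real or imaginary part. Adding a small multiple of it and rescaling, we can assume that $\ell_j(\Psi)=1$.

Let $v=\re(e^{i\varphi}\Psi)$, with $\varphi=0$ in case (b). For $\varepsilon>0$, call an integer $m$ good if $|\cos(\varphi+2\pi m\re k)|>\varepsilon$. In case (b) every $m$ is good for $\varepsilon<1$. In case (a) we choose $\varphi$ generic. In both cases the density $p_\varepsilon$ of good integers tends to $1$ as $\varepsilon\to0$.

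Fix $j+1$ points at which $P_j$ alternates in sign. By (P1) and the Floquet property, there is a $\lambda_1>\lambda_0$ at which $v$ has at least $j$ sign changes in the well at $\theta=2\pi m$, for every good $m$. Consider the rectangle $[-\pi,(2n-1)\pi]\times[\lambda_0,\lambda_1]$ with $n$ large.
\begin{itemize}
\item On the side $\lambda=\lambda_1$ there are at least $j\,p_\varepsilon\,n-o(n)$ sign changes.
\item On the side $\lambda=\lambda_0$ there are $d\,n+O(1)$ sign changes.
\item On each lateral side, $v$ is a real linear combination of the two fixed analytic functions $\re\Psi(\pi,\lambda)$ and $\im\Psi(\pi,\lambda)$. By compactness and Hurwitz's theorem, its number of sign changes is bounded independently of $n$.
\end{itemize}
Sturm's principle, with $n\to\infty$, gives $j\,p_\varepsilon\leq d$. Letting $\varepsilon\to0$ gives $j\leq d$.

\end{document}
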